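# The maximal gap between monotone and certain-knowledge switching networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Potechin found inputs to directed connectivity on $N$ vertices that a sound monotone switching network of polynomial size accepts, but that require certain-knowledge networks of size $N^{\Omega(\sqrt{\lg N})}$. We improve this separation to size at most $3N/2$ versus size $N^{(1/2-o(1))\lg N}$. The result is optimal, including the constant $1/2$: every sound monotone network of size $m$, on any number of input vertices, can be simulated by a certain-knowledge network of size $m^{(1/2+o(1))\lg m}$. We also determine the leading exponent of the certain-knowledge complexity of directed connectivity itself.

## 1. Introduction

### Definitions

We use the model of [P1, P2] and write $\lg=\log_2$. An *input* is a directed graph on a vertex set $V\cup\{s,t\}$.

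A *monotone switching network* is an undirected multigraph with terminals $s',t'$. We call its vertices *nodes* and its edges *wires*. Each wire is labelled by a potential input edge $u\to v$. The network *accepts* $G$ if some $s'$–$t'$ path has all its labels in $G$. It is *sound* if every input it accepts has a directed $s$–$t$ path. Its *size* is its number of nodes.

A *knowledge set* $K$ is a set of potential input edges. If $K$ contains an $s$–$t$ path, its closure $\overline K$ is the complete directed graph. Otherwise $\overline K$ is the transitive closure of $K$, without loops. A network is a *certain-knowledge network* if its nodes $a$ can be given knowledge sets $K_a$ such that $K_{s'}=\emptyset$, $K_{t'}=\{s\to t\}$, and every wire with label $e$ between nodes $a,b$ satisfies
$$K_b\subseteq\overline{K_a\cup\{e\}},\qquad K_a\subseteq\overline{K_b\cup\{e\}}.\tag{1}$$
Such networks are sound.

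Throughout, $I$ is a nonempty set of inputs, each containing an $s$–$t$ path. Let $M(I)$ be the least size of a sound monotone network accepting all of $I$. Let $C(I)$ be the least size of a certain-knowledge network doing so. The gap between the models is
$$\Gamma(m)=\sup\{C(I): M(I)\le m\},$$
where the number of input vertices is unrestricted. Finally, let $c(N)$ be $C(I)$ for the set $I$ of all $N$-vertex inputs with an $s$–$t$ path.

### Previous results

Potechin [P1] separated the two models using a path of length $\ell$ in which every other vertex $v$ has an edge $s\to v$ or $v\to t$. For $\ell=2^{\Theta(\sqrt{\lg N})}$ his bounds give $M(I)=N^{O(1)}$ and $C(I)=N^{\Omega(\sqrt{\lg N})}$. Thus
$$\lg\Gamma(m)=\Omega(\lg^{3/2}m).$$

The method was developed further in [P3, BP], but to my knowledge no larger separation has appeared. Those inputs cannot give more at polynomial monotone size, since they satisfy $M(I)\ge \ell^{\Omega(\lg\ell)}$ by [BP] and $C(I)\le N^{O(\lg\ell)}$ by [P2].

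For the full connectivity problem, with $n=N-2$, Potechin [P2] proved
$$n^{\frac14\lg n-\frac12}\le c(N)\le n^{\lg n+1}+2.$$

### New results

**Theorem 1 (separation).** For every sufficiently large $d$ and $N=d^82^d+1$, there is an explicit nonempty set $I_d$ of Hamiltonian $s$–$t$ paths on $N$ vertices with the following properties.

(a) $N\le M(I_d)\le(3N-1)/2$. The network giving the upper bound has $2(N-1)$ wires and computes a read-once monotone formula of depth three.

(b) A certain-knowledge network of size $S$ accepts at most a fraction
$$S\cdot 2^{-\frac12\lg^2N+O(\lg N\lg\lg N)}$$
of $I_d$. In particular, $C(I_d)\ge N^{(1/2-o(1))\lg N}$.

**Theorem 2 (simulation).** For every sound monotone network of size $m$, there is a certain-knowledge network of size at most $2^{\frac12\lg^2m+O(\lg m\lg\lg m)}$ that accepts every input the first network accepts.

**Corollary 3.**
$$\lg\Gamma(m)=\tfrac12\lg^2m+O(\lg m\lg\lg m),\qquad \lg c(N)=\tfrac12\lg^2N+O(\lg N\lg\lg N).$$

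### Method and credits

The small network of [P1] uses Fourier characters. Ours uses the end-of-line principle familiar from [Pa]. It checks local degree conditions that force the walk from $s$ to end at $t$, without following the walk.

The lower bound follows Potechin's bottleneck strategy. To obtain the constant $1/2$, we count the possible shapes of a bottleneck as well as its size. Similar counts appear for the East model [CDG]. Lemma 4 adapts a time-reversal argument from [P2]. Lemma 5 uses the connection between Nullstellensatz proofs and reversible pebbling [RMNR].

Theorem 2 has two ingredients. One is an analogue of Tarsi's lemma [AL] for switching networks; see [F+] for a different matroid extension of that lemma. The other is the Savitch–Bennett recursion [S, B] with sampled midpoints, in the spirit of [UY].

The proofs use two external results.

**Mixing of the Thorp shuffle (Morris [M]).** Place $2^d$ cards at the positions $\{0,1\}^d$. In one step, independently for each $z\in\{0,1\}^{d-1}$, move the cards at $0z,1z$ to $z0,z1$ in a uniformly random order. The total variation mixing time of the whole deck is $O(d^4)$.

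After $k$ mixing times, the distance from uniform is at most $2^{-k}$. So for large $d$, the permutation produced by $d^7$ steps is within total variation distance
$$\varepsilon=2^{-2d^2}\tag{2}$$
of uniform.

**Rado's theorem, defect form [R, Pe].** Let $(E_v)_{v\in W}$ be a finite family of subsets of a matroid with rank function $\rho$. The largest size of an independent set whose elements represent distinct members of the family is
$$\min_{W'\subseteq W}\Big(\rho\big(\textstyle\bigcup_{v\in W'}E_v\big)+|W\setminus W'|\Big).$$

## 2. The inputs and a linear-size network

In Sections 2–4, $d$ is sufficiently large and
$$w=2^d,\qquad T=d^7,\qquad g=dT,\qquad n=gw.$$

Start with the vertex set $\mathbb Z_g\times\{0,1\}^d$. The first coordinate of a vertex is its *layer*. For each $\lambda\in\mathbb Z_g$ and $z\in\{0,1\}^{d-1}$ there is a *switch* with
$$\text{entries }(\lambda,0z),\ (\lambda,1z)\qquad\text{and exits }(\lambda+1,z0),\ (\lambda+1,z1).$$
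The switches with a given $\lambda$ form *stage* $\lambda$. Each vertex is an entry of exactly one switch and an exit of exactly one switch.

A *setting* chooses, in every switch, one of the two perfect matchings directed from its entries to its exits. A setting is therefore a disjoint union of directed cycles covering all vertices.

Split the vertex $o=(0,0^d)$ into $s$, which takes its role as an entry, and $t$, which takes its role as an exit. There are now $N=n+1$ vertices. A setting consisting of a single cycle becomes a Hamiltonian path
$$P=(u_0=s,u_1,\dots,u_n=t).$$
**Let $I_d$ be the set of all these paths.** Lemma 6 shows that it is nonempty.

**Proof of Theorem 1(a).** Write $a,b$ for the entries of a switch and $a',b'$ for its exits. Consider the read-once formula
$$\Phi=\bigwedge_{\text{switches}}\Big(\big([a\to a']\wedge[b\to b']\big)\vee\big([a\to b']\wedge[b\to a']\big)\Big).$$
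Represent each of the $n/2$ switches by two parallel paths of two wires each, and join these gadgets in series. The resulting network computes $\Phi$. It has $3n/2+1=(3N-1)/2$ nodes and $2n$ wires, and it accepts all of $I_d$.

Suppose an arbitrary input satisfies $\Phi$. Choose one matching present in each switch. In the resulting subgraph, every vertex other than $t$ has outdegree one, every vertex has indegree at most one, and $s$ has indegree zero. The walk from $s$ cannot repeat a vertex, so it ends at $t$. Hence the network is sound.

For the lower bound, take a simple accepting path for some $P\in I_d$ in any sound network. Its labels form an accepted subgraph of $P$, so they include all $N-1$ edges of $P$. The network therefore has at least $N$ nodes. ∎

## 3. A bottleneck for certain-knowledge networks

### Pebbling patterns

A *pebbling* of an integer interval $J$ is a finite sequence of subsets of $J$ obeying the following rule. Two consecutive sets are either equal or differ in one position $i$, and in the latter case $i=\min J$ or $i-1$ belongs to both sets.

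Reversing a pebbling gives a pebbling, as does restricting it to a subinterval. If a pebbling starts empty and pebbles $p$ at some time, then each position to the left of $p$ is also pebbled at some time.

Define $L_1=1$ and $L_{j+1}=2(L_j+g)$. Then
$$L_j=2^{j-1}(2g+1)-2g\le 2^{j+1}g.$$

We define the *$j$-patterns* of an interval $J$ of $L_j$ positions recursively. For $j=1$, the only pattern is $J$ itself. If $|J|=L_{j+1}$, let $J^0$ be its first $L_j$ positions and $J^1$ its last $L_j$ positions. A $(j+1)$-pattern of $J$ is either

- a $j$-pattern of $J^0$ together with one point in the right half of $J$, or
- a $j$-pattern of $J^1$ together with one point in the left half of $J$.

By induction, a $j$-pattern has $j$ points, any two of which are more than $g$ apart. The number of $j$-patterns of $J$ is at most
$$\prod_{i=1}^jL_i\le(2g)^j\,2^{j(j+1)/2}.\tag{3}$$

**Lemma 4.** Suppose $|J|=L_j$, and a pebbling of $J$ starts empty and pebbles $\max J$ at some time. Then one of its sets contains a $j$-pattern of $J$.

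*Proof.* The case $j=1$ is immediate. Suppose $|J|=L_{j+1}$. By induction applied to $J^1$, at some time $\tau$ the pebbles contain a $j$-pattern of $J^1$. If the left half of $J$ has a pebble at time $\tau$, we are done.

Otherwise, the leftmost pebble $p$ at time $\tau$ lies in the right half. Let $\sigma\le\tau$ be the last time up to $\tau$ at which $p$ was added. Then $p$ is pebbled throughout $[\sigma,\tau]$, and $p-1$ is pebbled at time $\sigma$.

Read the pebbling backwards from $\tau$ to $\sigma$, restricted to the positions left of $p$. This pebbling starts empty and reaches $p-1$, so it also reaches $\max J^0$. By induction, at some time in $[\sigma,\tau]$ the pebbles contain a $j$-pattern of $J^0$. Together with $p$, this is a $(j+1)$-pattern. ∎

### From knowledge sets to pebblings

Set $r=d-4$ and $L=L_r$, so that $L\le gw/8<n$. Let $\mathcal Z$ consist of all $r$-patterns of all intervals of $L$ positions in $\{1,\dots,n-1\}$. By (3),
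$$|\mathcal Z|\le n(2g)^r2^{r(r+1)/2}=2^{d^2/2+O(d\lg d)}.\tag{4}$$

Let $\operatorname{supp}K$ be the set of endpoints of edges of $K$, excluding $s$ and $t$. For $P=(u_0,\dots,u_n)\in I_d$, we say:

- $K$ is *short for $P$* if each of its edges has the form $u_p\to u_q$ with $0<q-p\le L$.
- $K$ *captures $P$* if it is short for $P$ and $\{u_p:p\in Z\}\subseteq\operatorname{supp}K$ for some $Z\in\mathcal Z$.

**Lemma 5.** If a certain-knowledge network accepts $P\in I_d$, then the knowledge set of one of its nodes captures $P$.

*Proof.* Let $K_0=\emptyset,K_1,\dots$ be the knowledge sets along an accepting path. Let $e_\tau\in P$ label the wire from $K_{\tau-1}$ to $K_\tau$.

Let $\tau^*$ be the first index for which $K_{\tau^*-1}\cup\{e_{\tau^*}\}$ contains a directed path from some $u_a$ to some $u_b$ with $b-a>L$. Fix such $a$ and $b$. The index exists because, by (1), this union contains an $s$–$t$ path at the last step. By (1) and induction, every $K_\tau$ with $\tau<\tau^*$ is short for $P$.

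For $x\in\{0,1\}^L$, give $u_{a+i}$ the value $x_i$ for $1\le i\le L$. Give all earlier vertices of $P$ the value $1$ and all later vertices the value $0$. An edge is *violated* if its tail has value $1$ and its head has value $0$.

For $\tau<\tau^*$, let $f_\tau(x)$ be $1$ if no edge of $K_\tau$ is violated, and $0$ otherwise. Put $f_{\tau^*}=0$. Note that $f_0=1$. For $1\le\tau\le\tau^*$ we have
$$f_{\tau-1}(x)=f_\tau(x)\quad\text{whenever $e_\tau$ is not violated.}\tag{5}$$
For $\tau<\tau^*$, this follows from (1): a set with no violated edge has no $s$–$t$ path, and its transitive closure has no violated edge. For $\tau=\tau^*$, it holds because every path from $u_a$ to $u_b$ has a violated edge.

Write each $f_\tau$ as a real multilinear polynomial, with monomials $x_X=\prod_{i\in X}x_i$. Define
$$\mathcal F=\big\{X\subseteq\{1,\dots,L\}:\ \{u_{a+i}:i\in X\}\subseteq\operatorname{supp}K_\tau\text{ for some }\tau<\tau^*\big\}.$$
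Every monomial $x_X$ occurring in some $f_\tau$ has $X\in\mathcal F$.

Let $\mathcal R$ be the family of sets reachable from $\emptyset$ by a pebbling of $\{1,\dots,L\}$ that stays in $\mathcal F$. We claim that some member of $\mathcal R$ contains $L$. Suppose not. Define a linear functional $D$ on multilinear polynomials by $D(x_X)=1$ if $X\in\mathcal R$, and $D(x_X)=0$ otherwise.

Consider a nonzero difference $f_{\tau-1}-f_\tau$. By (5), $e_\tau$ can be violated, so $e_\tau=(u_{a+i-1}\to u_{a+i})$ for some $1\le i\le L+1$. Moreover,
$$f_{\tau-1}-f_\tau=x_{i-1}(1-x_i)\,\varphi,$$
where $x_0=1$, $x_{L+1}=0$, and $\varphi$ is multilinear in the other variables.

- If $i=L+1$, every monomial of the difference contains $x_L$. So $D$ vanishes on it.
- If $i\le L$, the difference is a linear combination of binomials $x_X-x_{X\cup\{i\}}$, where $i\notin X$ and adding $i$ to $X$ is a legal move. Distinct binomials share no monomial. So for each binomial with nonzero coefficient, both sets lie in $\mathcal F$. They are then both in $\mathcal R$ or both outside it, and again $D$ vanishes on the difference.

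Summing over $\tau$ gives $D(1)=D(f_0-f_{\tau^*})=0$. This contradicts $\emptyset\in\mathcal R$ and proves the claim.

By Lemma 4, some member of $\mathcal F$ contains an $r$-pattern. The corresponding $K_\tau$ captures $P$. ∎

## 4. No knowledge set captures many inputs

Let $\Pr$ denote probability over a uniformly random $P\in I_d$. When discussing layers and switches, we identify both $s$ and $t$ with $o$.

### Strands

Divide the stages into $d$ *blocks*. For $0\le k<d$, block $k$ consists of stages $kT,\dots,(k+1)T-1$. Its *interior layers* are $kT+1,\dots,(k+1)T-1$. Distinct blocks have disjoint sets of interior layers, and layer $0$ is never interior.

Fix a block $k$. A setting of the switches outside it forms $w$ disjoint directed paths, which we call *strands*. Each strand runs from layer $(k+1)T$ around to layer $kT$. It meets every layer not interior to block $k$ exactly once.

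If the full setting is a single cycle, number the strands $0,\dots,w-1$ in their cyclic order, starting with the strand through $o$. Put
$$\iota(p)=\left\lfloor\frac{p+g-(k+1)T}{g}\right\rfloor.$$
The following facts hold for positions $p,q$ whose layers, $p\bmod g$ and $q\bmod g$, are not interior to block $k$.

- **(S1)** The vertex $u_p$ lies on the strand numbered $\iota(p)\bmod w$.
- **(S2)** If $0<q-p\le L$, then $0\le\iota(q)-\iota(p)\le w/8$. If this difference is zero, then $q-p<g$ and $u_p$ strictly precedes $u_q$ on their common strand.

Let $\Pr^*$ refer to an idealized experiment. The switches outside the block are set independently and uniformly. The strand through $o$ gets number $0$, and the other strands get the numbers $1,\dots,w-1$ in a uniformly random order.

**Lemma 6.** The set $I_d$ is nonempty. For any block, and any event $\mathcal E$ determined by the switches outside it and the numbering of the strands,
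$$\Pr[\mathcal E]\le2\Pr{}^*[\mathcal E]+2^{-d^2}.$$

*Proof.* Choose a uniformly random setting and condition on the switches outside the block. The block joins the ends of the strands to their beginnings, and so induces a permutation of the strands. The setting is a single cycle exactly when this permutation is.

The block performs $T$ steps of the Thorp shuffle. By (2), the induced permutation is within distance $\varepsilon$ of uniform. A uniform permutation is a single cycle with probability $1/w$, and in that case it gives a uniformly random numbering.

Hence a random setting is a single cycle with probability at least $1/w-\varepsilon\ge1/(2w)$. It is a single cycle satisfying $\mathcal E$ with probability at most $\Pr^*[\mathcal E]/w+\varepsilon$. Divide, and use $2w\varepsilon\le2^{-d^2}$. ∎

### Two probability estimates

**Lemma 7.** For every $Z\in\mathcal Z$ and all vertices $(v_p)_{p\in Z}$,
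$$\Pr[u_p=v_p\text{ for all }p\in Z]\le3(2/w)^{r-1}.$$

*Proof.* We may assume that each $v_p$ is in layer $p\bmod g$. Since $r<d$, we can fix a block with none of these layers in its interior.

Any two points of $Z$ differ by more than $g$ and by less than $L$. By (S2), the numbers $\iota(p)$, $p\in Z$, are distinct modulo $w$. At least $r-1$ of them are nonzero modulo $w$.

By (S1), the event in the lemma implies that the strand through each $v_p$ has number $\iota(p)\bmod w$. Under $\Pr^*$, this has probability at most
$$\frac1{(w-1)(w-2)\cdots(w-r+1)}\le(2/w)^{r-1}.$$
Apply Lemma 6, noting that $2^{-d^2}\le(2/w)^{r-1}$. ∎

Lemma 7 handles knowledge sets with small support. The next lemma handles the others. Put $h=3d^2$ and $\Delta=4g^2h$.

**Lemma 8.** If $|\operatorname{supp}K|\ge\Delta$, then $\Pr[K\text{ is short for }P]\le3\cdot2^{-d^2}$.

*Proof.* At least $\Delta/2$ support vertices are heads of edges of $K$, or at least $\Delta/2$ are tails. Suppose first that they are heads, and choose one edge into each.

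There are $g^2$ pairs of layers, and each switch has two exits. So we can find $h$ edges $y_i\to v_i$ of $K$ such that all $y_i$ lie in one layer and the $v_i$ are exits of distinct switches of one stage $\lambda$. The $y_i$ need not be distinct.

Fix a block that does not contain stage $\lambda$ and does not have the layer of the $y_i$ in its interior. Then all $y_i$ and $v_i$ lie on strands. Call $i$ *direct* if $y_i$ strictly precedes $v_i$ on a common strand, and *indirect* otherwise. Let $b$ be the number of indirect indices.

By (S1) and (S2), if $K$ is short for $P$, then the following event holds:

> $\mathcal E$: for every indirect $i$, the number of the strand of $v_i$ minus the number of the strand of $y_i$ lies in $\{1,\dots,w/8\}$ modulo $w$.

We bound $\Pr^*[\mathcal E]$ in two steps.

*Step 1: given the strands, $\mathcal E$ has probability at most $2^{-b}$.* If $y_i$ and $v_i$ share a strand for some indirect $i$, then $\mathcal E$ is impossible. Otherwise, form a loopless graph on the strands by joining the strands of $y_i$ and $v_i$ for each indirect $i$.

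The $v_i$ are distinct vertices of one layer, so they lie on distinct strands. The graph therefore has between $b$ and $2h$ non-isolated vertices. A spanning forest on these vertices has at least $b/2$ edges.

Root each tree, using the strand through $o$ as a root if it occurs. Reveal the numbers of the strands in the forest, parents before children. The number of each non-root is uniform among at least $w-1-2h\ge w/2$ unused values. Given its parent's number, at most $w/8$ values are consistent with $\mathcal E$. So the probability is at most $4^{-b/2}=2^{-b}$.

*Step 2: the expectation of $2^{-b}$ is at most $(3/4)^h$.* Condition on all switches outside the block except those of stage $\lambda$. This determines the initial portions of the strands, up to the entries of stage $\lambda$.

These portions are disjoint, so $y_i$ lies on at most one of the two that lead into the switch of $v_i$. Thus $i$ is direct for at most one of the two settings of that switch. The $h$ switches are distinct and independent, so
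$$\Pr{}^*[\mathcal E]\le\mathbb E^*[2^{-b}]\le(3/4)^{3d^2}\le2^{-d^2}.$$
Lemma 6 gives the stated bound.

If instead $\Delta/2$ support vertices are tails, choose the $y_i$ to be entries of distinct switches of one stage, with all $v_i$ in one layer. Fix a block that does not contain that stage and does not have that layer in its interior. Step 1 now uses that the $y_i$ lie on distinct strands. Step 2 uses the final portions of the strands, starting at the exits of that stage. The rest is unchanged. ∎

**Proof of Theorem 1(b).** Fix a knowledge set $K$. If $|\operatorname{supp}K|\ge\Delta$, then by Lemma 8 it captures $P$ with probability at most $3\cdot2^{-d^2}$.

Otherwise, take a union bound over $Z\in\mathcal Z$ and the at most $\Delta^r$ choices of $(v_p)_{p\in Z}$ from $\operatorname{supp}K$. Since $\Delta=d^{O(1)}$, Lemma 7 and (4) give
$$\Pr[K\text{ captures }P]\le|\mathcal Z|\,\Delta^r\cdot3(2/w)^{r-1}\le2^{-d^2/2+O(d\lg d)}.$$

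By Lemma 5, a certain-knowledge network of size $S$ accepts at most a fraction $S\cdot2^{-d^2/2+O(d\lg d)}$ of $I_d$. The theorem follows because $d=\lg N-O(\lg\lg N)$. ∎

## 5. The matching simulation

Notation in this section is independent of Sections 2–4.

### Reducing the number of input vertices

A network with $m$ nodes may mention many more than $m$ input vertices. We show that fewer than $m$ of them, besides $s$ and $t$, suffice to witness its soundness.

**Lemma 9.** For every sound monotone network of size $m$, there is a set $U\subseteq V$ with $|U|\le m-1$ such that every accepted input has an $s$–$t$ path inside $U\cup\{s,t\}$.

*Proof.* For $v\in V$, let $E_v$ be the set of wires whose label has $v$ as an endpoint. Write $E_W=\bigcup_{v\in W}E_v$. Let $\rho$ be the rank function of the graphic matroid of the network.

Choose $W\subseteq V$ minimizing $\rho(E_W)+|V\setminus W|$, and put $U=V\setminus W$. Comparison with the choice $W=V$ gives $|U|\le\rho(E_V)\le m-1$. Minimality also gives
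$$\rho(E_{W'})+|W\setminus W'|\ge\rho(E_W)\qquad\text{for all }W'\subseteq W.$$
By Rado's theorem, there are a forest $F\subseteq E_W$ with $\rho(E_W)$ wires and an injection $\psi:F\to W$ such that $\psi(f)$ is an endpoint of the label of $f$. Since $F$ has full rank in $E_W$, the ends of every wire in $E_W$ are connected in $F$.

Suppose an accepted input $G$ has no $s$–$t$ path inside $U\cup\{s,t\}$. Assign values to the input vertices as follows.

- In $U\cup\{s,t\}$, give value $1$ to the vertices reachable from $s$ in the subgraph of $G$ induced on this set. Give value $0$ to the rest, which include $t$.
- For $f\in F$, give $\psi(f)$ value $1$ if it is the head of the label of $f$, and value $0$ if it is the tail. This is consistent because $\psi$ is injective.
- Give value $0$ to the remaining vertices of $W$.

Let $G^*$ contain every potential edge except those from a vertex of value $1$ to a vertex of value $0$. Then $G^*$ has no $s$–$t$ path. It contains all labels of $F$ and all edges of $G$ inside $U\cup\{s,t\}$.

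Take an accepting path for $G$, and replace each of its wires in $E_W$ by a path in $F$. The result is an $s'$–$t'$ walk whose labels all lie in $G^*$. This contradicts soundness. ∎

### Sampling midpoints

**Lemma 10.** $c(N)\le2^{\frac12\lg^2N+O(\lg N\lg\lg N)}$.

*Proof.* Assume $N\ge3$, so $|V|=N-2\ge1$. Let $r=\lceil\lg N\rceil+1$ and $\ell_0=1$. For $1\le j\le r$, define
$$b_j=\lceil\ell_{j-1}/r\rceil,\qquad \ell_j=2\ell_{j-1}-b_j+1.$$
Then $\ell_j\ge(2-1/r)^j\ge2^{j-1}$. In particular, $\ell_r\ge N$ and $b_j\ge2^{j-2}/r$.

*The samples.* Form $A_j\subseteq V$ from $\lceil(N/b_j)\ln(2rN)\rceil$ independent uniform samples. Then
$$|A_j|+1\le O(r^2)\,2^{r-j}.$$
Call $(A_1,\dots,A_r)$ *good* for a simple $s$–$t$ path if, for each $j$, every run of $b_j$ consecutive internal vertices of the path meets $A_j$.

A given run is missed with probability at most $1/(2rN)$, and there are at most $rN$ runs to consider. So a random tuple is good for a given path with probability at least $1/2$. There are fewer than $2^{N^2}$ paths. Hence we can fix $N^2$ tuples such that every path has a good tuple among them.

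*The network.* Create a node for each set $X$ obtained from one of these tuples by choosing at most one vertex from each $A_j$. Give it the knowledge set $\{s\to v:v\in X\}$. Let $s'$ be the node $\emptyset$, and add a node $t'$. For each node $X$ and each $u\in X\cup\{s\}$, add

- a wire labelled $u\to v$ from $X$ to $X\cup\{v\}$, whenever $v\notin X$ and the latter node exists;
- a wire labelled $u\to t$ from $X$ to $t'$.

These wires satisfy (1). The size of the network is at most
$$1+N^2\prod_{j=1}^r O(r^2)\,2^{r-j}=2^{r^2/2+O(r\lg r)}.$$

*Acceptance.* Take a simple $s$–$t$ path $u_0,u_1,\dots$ in the input, and a tuple that is good for it. Regard $X$ as a set of pebbles, with a permanent pebble on $s$. A move toggles the pebble on $u_i$ when $u_{i-1}$ is pebbled.

We claim the following for $0\le j\le r$. Suppose $0<q-p\le\ell_j$, the vertex $u_p$ is pebbled, and there is no pebble strictly between $u_p$ and $u_q$. Then we can toggle $u_q$ using temporary pebbles strictly between them, all of which are removed at the end. At each moment, the temporary pebbles can be obtained by choosing at most one vertex from each of $A_1,\dots,A_j$.

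For $j=0$, one move suffices. For $j\ge1$, we may assume by induction that $q-p>\ell_{j-1}$. The interval $[q-\ell_{j-1},\,p+\ell_{j-1}]$ then lies strictly between $p$ and $q$. It contains at least $2\ell_{j-1}-\ell_j+1=b_j$ integers, so it contains some $z$ with $u_z\in A_j$. Apply the induction hypothesis three times: pebble $u_z$ from $u_p$, toggle $u_q$ from $u_z$, and unpebble $u_z$ from $u_p$. This proves the claim.

Apply the claim to the whole path with $j=r$, and stop when $t$ is first pebbled. Every earlier configuration is a node, every move is a wire labelled by an edge of the input, and the last move leads to $t'$. So the network accepts the input. ∎

**Proof of Theorem 2.** Take $U$ from Lemma 9. Build the network of Lemma 10 on $U\cup\{s,t\}$, which has at most $m+1$ vertices. (If $U=\emptyset$, use one wire labelled $s\to t$.) This is also a certain-knowledge network on the full vertex set. By Lemma 9, it accepts every input accepted by the original network. ∎

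**Proof of Corollary 3.** The upper bounds are Theorem 2 and Lemma 10.

Let $N_d=d^82^d+1$. Consecutive values of $N_d$ have bounded ratio. For the lower bound on $\Gamma(m)$, apply Theorem 1 with the largest $d$ such that $3N_d/2\le m$.

For the lower bound on $c(N)$, take the largest $d$ with $N_d\le N$ and pad the inputs in $I_d$ with isolated vertices. The proof of Lemma 5 is unchanged, and a knowledge set that mentions an added vertex is never short. So Theorem 1(b) holds for the padded inputs too. ∎

## 6. Remaining questions

Unlike the input sets of [P1], the sets $I_d$ are not closed under relabelling the vertices. We do not determine the largest gap under that additional restriction. We also do not determine whether general monotone networks can beat the constant $1/2$ on the full directed connectivity problem.

## References

[AL] R. Aharoni and N. Linial, Minimal non-two-colorable hypergraphs and minimal unsatisfiable formulas, *J. Combin. Theory Ser. A* 43 (1986).

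[B] C. H. Bennett, Time/space trade-offs for reversible computation, *SIAM J. Comput.* 18 (1989).

[BP] J. Brakensiek and A. Potechin, Bounds on the size of sound monotone switching networks accepting permutation sets of directed trees, arXiv:1301.3780.

[CDG] F. Chung, P. Diaconis and R. Graham, Combinatorics for the East model, *Adv. Appl. Math.* 27 (2001).

[F+] Y. Filmus, E. Hirsch, S. Kurz, F. Ihringer, A. Riazanov, A. Smal and M. Vinyals, Irreducible subcube partitions, arXiv:2212.14685.

[M] B. Morris, Improved mixing time bounds for the Thorp shuffle and $L$-reversal chain, *Ann. Probab.* 37 (2009); arXiv:0802.0339.

[Pa] C. H. Papadimitriou, On the complexity of the parity argument and other inefficient proofs of existence, *J. Comput. System Sci.* 48 (1994).

[Pe] H. Perfect, A generalization of Rado's theorem on independent transversals, *Proc. Cambridge Philos. Soc.* 66 (1969).

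[P1] A. Potechin, Monotone switching networks for directed connectivity are strictly more powerful than certain-knowledge switching networks, arXiv:1111.2127.

[P2] A. Potechin, Bounds on monotone switching networks for directed connectivity, *J. ACM* 64 (2017); arXiv:0911.0664.

[P3] A. Potechin, Improved upper and lower bound techniques for monotone switching networks for directed connectivity, arXiv:1302.3726.

[R] R. Rado, A theorem on independence relations, *Quart. J. Math.* 13 (1942).

[RMNR] S. F. de Rezende, O. Meir, J. Nordström and R. Robere, Nullstellensatz size-degree trade-offs from reversible pebbling, arXiv:2001.02481.

[S] W. J. Savitch, Relationships between nondeterministic and deterministic tape complexities, *J. Comput. System Sci.* 4 (1970).

[UY] J. D. Ullman and M. Yannakakis, High-probability parallel transitive-closure algorithms, *SIAM J. Comput.* 20 (1991).
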